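\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title{Spectral stability and threshold dynamics of stationary solutions for the Korteweg-de Vries equation on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the dynamics near the tail and bump stationary solutions of the Korteweg-de Vries equation on a balanced star graph with a $\delta$-type vertex condition. The spectrum of the linearization is computed exactly. A bump has one unstable eigenvalue for each pair of edges. A tail has none, which corrects a theorem of Angulo Pava and Cavalcante. Both profiles are nevertheless nonlinearly unstable: the shortest escape time for $L^2$-perturbations of size $\ep$ is of order $\log(1/\ep)$ for bumps and $1/\ep$ for tails. Near a tail, the outcome is decided by the ground state energy $\nu$ of a Schr\"odinger operator built from the initial datum. If $\nu\le0$, the solution stays close and converges locally to the tail. If $\nu>0$, it escapes, under a decay condition on the incoming edges whose exponent is optimal.
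\end{abstract}

\textbf{Key words}. Korteweg-de Vries equation, star graph, $\delta$-type interaction, Evans function, Miura transform, asymptotic stability, nonlinear instability.

\section{Introduction}

Dispersive equations on metric graphs describe waves in branched media, and their behavior depends strongly on the coupling at the vertices. For the Korteweg-de Vries (KdV) equation on a star graph, the couplings that give a unitary linear flow were classified by Mugnolo, Noja and Seifert \cite{MNS}. They exist exactly when the graph is \emph{balanced}, that is, when it has as many incoming edges $(-\infty,0)$ as outgoing edges $(0,+\infty)$. The nonlinear Cauchy problem on star graphs is studied in \cite{Cav,CM}, solitary waves in \cite{MNS2}, and local decay on a $\mathcal Y$-junction in \cite{CD}.

We consider a balanced star graph $\mathcal G$ with $2n$ edges and the equation
\begin{equation}\label{kdvG}
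\partial_tu_{\mathbf e}=\alpha_{\mathbf e}\partial_x^3u_{\mathbf e}+\beta_{\mathbf e}\partial_xu_{\mathbf e}+2u_{\mathbf e}\partial_xu_{\mathbf e},\qquad \alpha_{\mathbf e}>0>\beta_{\mathbf e},
\end{equation}
on each edge $\mathbf e$. The vectors $u(0\pm)\in\R^n$ of boundary values obey the $\delta$-type conditions
\begin{equation}\label{vertex}
\begin{gathered}
u(0+)=u(0-),\qquad u'(0+)-u'(0-)=Zu(0-),\\
u''(0+)-u''(0-)=\tfrac{Z^2}{2}u(0-)+Zu'(0-).
\end{gathered}
\end{equation}
Angulo Pava and Cavalcante \cite{AC} introduced this problem and found its stationary solutions, which are glued from pieces of solitons. They are called \emph{tails} if $Z<0$ and \emph{bumps} if $Z>0$. The main results of \cite{AC} (Theorems 5.1 and 6.1 of the arXiv version) state that all of them are linearly unstable. In \cite{AC2} the same authors proved local well-posedness in $H^s$, $s\ge1$, and deduced nonlinear instability in $H^1$ from the linear statement. To our knowledge these are the strongest results available for these profiles.

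We obtain the following picture, for every admissible $Z\neq0$ and every $n$.

\begin{enumerate}
\item[1)] The spectrum of the linearization is determined by an explicit quartic polynomial (Theorem \ref{spec}). A bump has exactly one unstable eigenvalue for each pair of edges. \emph{A tail is spectrally stable.} Thus the theorems of \cite{AC} are false for tails, and the argument of \cite{AC2} does not apply to them. Remark \ref{gap} identifies the step that fails.

\item[2)] Both profiles are nonlinearly unstable, already in $L^2$, and we find the order of the shortest escape time. Every solution that does not escape converges locally to the profile (Theorem \ref{main}).

\item[3)] The instability of a tail is one-sided (Theorem \ref{tail}). A hypersurface through the tail divides the nearby data. On one side, and on the hypersurface, the tail is asymptotically stable. On the other side, all data with $|x|^{1/2}u_0$ square integrable on the incoming edges escape, and the exponent $1/2$ cannot be lowered. For exponentially decaying data we find the exact asymptotics of the convergence and of the escape time.
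\end{enumerate}

The nonlinear results rest on one observation. If $\psi$ satisfies the $\delta$-condition for a Schr\"odinger operator with the \emph{halved} strength $Z/2$, and $\psi''$ is continuous, then $\psi^2$ satisfies \eqref{vertex}. So, although the vertex destroys the conservation of the KdV energy, the Lenard-Magri structure \cite{Magri} survives at one value of the spectral parameter. It yields a scalar quantity $\kappa$ that keeps its sign and behaves like a solution of $\dot\kappa=\frac23\kappa^2$.

Several tools are borrowed from the theory on the line. The explicit solutions of the linearized equation and the use of exponential weights are as in Pego and Weinstein \cite{PW}; see also Mizumachi and Tzvetkov \cite{MT} for $L^2$ data. The Miura transform was used for $L^2$ stability by Merle and Vega \cite{MV}. The conservation law in Section \ref{sec:thr} is a version of the one of Killip and Vi\c san \cite{KV} for the reciprocal of the diagonal Green's function. The scheme of monotonicity followed by a Liouville theorem is due to Martel and Merle \cite{MM}. Nonlinear instability without unstable eigenvalues is known in other problems \cite{CCP,KP}, and so is the influence of slowly decaying data \cite{MMR}.

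We work with global weak solutions, which exist for all $L^2$ data. We prove their uniqueness only for data with exponential decay on the incoming edges, but the theorems hold for every weak solution. We do not describe a solution after it has escaped.

The paper is organized as follows. Section \ref{sec:pre} contains the preliminaries. Sections \ref{sec:spec}--\ref{sec:dyn} treat two half-lines: first the spectrum, then the functional $\kappa$, then the nonlinear dynamics. Section \ref{sec:graph} covers general balanced graphs. The Appendix contains the proofs concerning the Cauchy problem.

\medskip
\noindent\textbf{Notation.} We identify two half-lines with $\R\setminus\{0\}$, take $x$-derivatives on each half-line separately, and put $[f]=f(0+)-f(0-)$ and $\{f\}=\frac12(f(0+)+f(0-))$. The spaces $H^1$ and $H^1_\loc$ are those of $\R$, so their elements are continuous at the vertex. The norm and inner product of $L^2(\R)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We use the weighted norms
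\[
\|h\|_X=\|e^{-x/4}h\|,\qquad \|h\|_{X^1}^2=\|h\|_X^2+\|h'\|_X^2,\qquad \|h\|_*=\|e^{-|x|/4}h\|,
\]
and the corresponding spaces $X$ and $X^1\subset H^1_\loc$. Note that $\|h\|_*\le\min(\|h\|,\|h\|_X)$. Functions are real-valued except in Section \ref{sec:spec}. Unless otherwise stated, the positive constants $c,C$ depend only on $Z$.

\section{Preliminaries}\label{sec:pre}

\subsection{The Airy operator and the stationary solutions}

Until Section \ref{sec:graph} we take $n=1$, $\alpha_{\mathbf e}=1$, $\beta_{\mathbf e}=-1$, and we write $a=Z/2$, with $0<|a|<1$. The operator $Af=f'''-f'$ with domain
\[
D(A)=\big\{f\in H^3(\R\setminus\{0\}):\ [f]=0,\ [f']=2af(0),\ [f'']=2a\{f'\}\big\}
\]
is skew-self-adjoint in $L^2$ \cite{MNS,AC}. Problem \eqref{kdvG}-\eqref{vertex} reads
\begin{equation}\label{kdv}
u_t=Au+(u^2)_x .
\end{equation}
The tail ($a<0$) or bump ($a>0$) is
\[
\phi(x)=\tfrac32\sech^2\big(\tfrac{|x|}2-\tanh^{-1}a\big)\in D(A),\qquad \phi''=\phi-\phi^2 .
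\]
The odd function $q=-\phi'/\phi$ satisfies
\begin{equation}\label{q}
q'=\tfrac12(1-q^2)=\tfrac13\phi,\qquad q(0\pm)=\mp a,\qquad q=\pm1+O(e^{-|x|})\ \text{ as }x\to\pm\infty .
\end{equation}
In particular $\int\phi=6(1+a)$. The perturbation $v=u-\phi$ solves $v_t=\cL v+(v^2)_x$, where
\[
\cL h=Ah+2(\phi h)'=-(Eh)',\qquad E=-\partial_x^2+1-2\phi,\qquad D(\cL)=D(A).
\]

\subsection{Solutions and weighted estimates}

A linear equation such as $h_t=Ah+F$ is understood by testing against the compactly supported elements of $D(A)$.

\begin{definition}\label{sol}
A \emph{solution} of \eqref{kdv} on an interval $I$ is a weakly continuous map $u:I\to L^2$ such that:
\begin{enumerate}
\item[a)] for each compact $I'\subset I$ we have $u\in L^2(I';H^1_\loc)$, and $\int_{I'}\int_y^{y+1}u_x^2\,dx\,dt$ is bounded in $y$ and tends to $0$ as $y\to-\infty$;
\item[b)] $\frac d{dt}\langle u,f\rangle=-\langle u,Af\rangle-\langle u^2,f'\rangle$ for all $f\in D(A)$.
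\end{enumerate}
\end{definition}

This class contains the solutions in $C(I;H^1)$ considered in \cite{AC2}. For a smooth weight $\chi$ put
\[
Q_\chi(h)=\int\big(3\chi'|h'|^2+(\chi'-\chi''')|h|^2\big)+4a\chi'(0)|h(0)|^2 .
\]
The next lemma and Proposition \ref{cauchy} are proved in the Appendix.

\begin{lemma}\label{ident}
Let $\chi$ be smooth and compactly supported in $x$. If $h$ is locally in $D(A)$, then $2\re\int\chi\bar h\,Ah=Q_\chi(h)$. If $h\in L^2(I;H^1_\loc)$ is weakly continuous in $L^2_\loc$ and solves $h_t=Ah+F$ with $F\in L^1(I;L^2_\loc)$, then $\int\chi h^2$ is absolutely continuous and
\begin{equation}\label{energy}
\frac d{dt}\int\chi h^2=\int\chi_th^2+Q_\chi(h)+2\int\chi hF .
\end{equation}
\end{lemma}

Replacing $A$ by $\cL$ adds $2\int(\chi\phi'-\chi'\phi)|h|^2$ to $Q_\chi(h)$, and the term $F=(h^2)_x$ contributes $-\frac43\int\chi'h^3$. We use the weights $e^{-x/2}$ and $\chi_y(x)=(1+e^{(x-y)/2})^{-1}$. They are decreasing, and
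\[
|\chi'|\le\tfrac12\chi,\qquad|\chi''|\le\tfrac12|\chi'|,\qquad|\chi'''|\le\tfrac14|\chi'|,\qquad e^{-y/2}\chi_y\uparrow e^{-x/2}\ \text{ as }y\downarrow-\infty .
\]
Cut off the weight near $x=\pm k$ and let $k\to\infty$. By Definition \ref{sol} a), this extends \eqref{energy} to $\chi=\chi_{y(t)}$ when $h=u$ or $h=v$. It also extends \eqref{energy} to $\chi=e^{-x/2}$ when $h\in L^\infty X\cap L^2X^1$ and $F=f_x+g$ with $f,g\in L^2X$, the term with $f_x$ being integrated by parts. For these weights, Sobolev's inequality gives
\begin{equation}\label{sob}
\big\|\,|\chi'|h^2\big\|_{L^\infty}\le C\Big(\int|\chi'|h^2\Big)^{1/2}\Big(\int|\chi'|(h^2+h_x^2)\Big)^{1/2},
\end{equation}
and the same holds with $\R$ replaced by $(-1,1)$. Hence, for $\chi=e^{-x/2}$ and a fixed large $R_0$,
\begin{equation}\label{garding}
Q_\chi(h)+2\int(\chi\phi'-\chi'\phi)|h|^2\le-c\|h\|_{X^1}^2+C\|h\|_{L^2(-R_0,R_0)}^2 .
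\end{equation}

\begin{proposition}\label{cauchy}
For each $u_0\in L^2$ there is a solution on $[0,\infty)$ with $u(0)=u_0$. For every solution, $\|u(t)\|$ is nonincreasing and
\begin{equation}\label{kato}
\frac d{dt}\int\chi_yu^2+\int|\chi_y'|u_x^2\le C\int|\chi_y'|u^2\qquad(y\in\R),
\end{equation}
with $C$ depending on a bound for $\|u\|$. If $u_0\in L^2\cap X$, then the solution is unique and belongs to $L^\infty_\loc([0,\infty);X)\cap L^2_\loc([0,\infty);X^1)$.
\end{proposition}

\section{The spectrum in the case of two half-lines}\label{sec:spec}

Define the quartic polynomial
\[
P_a(\mu)=\mu(\mu-a)(3\mu^2-2a\mu+3a^2-4)+(1-a^2)^2 .
\]

\begin{theorem}\label{spec}
The operator $\cL$ in $L^2$ has no eigenvalue on $i\R$. Moreover:
\begin{enumerate}
\item[(i)] if $-1<a<0$, then $\sigma(\cL)=i\R$;
\item[(ii)] if $0<a<1$, then $\sigma(\cL)=i\R\cup\{\pm\lambda_a\}$. The eigenvalues $\pm\lambda_a$ are algebraically simple, and $\lambda_a=\mu_a^3-\mu_a$, where $\mu_a$ is the only root of $P_a$ in $(1,\infty)$.
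\end{enumerate}
\end{theorem}

Let $\re\lambda\ge0$ and let $\mu=\mu_1+i\mu_2$ solve $\mu^3-\mu=\lambda$. Since $\re\lambda=\mu_1(\mu_1^2-3\mu_2^2-1)$, either $\mu_1\ge1$ or $\mu_1\le0$, and $\mu_1\ne0$ if $\re\lambda>0$. By continuity from $\lambda=0$, exactly one root has real part at least $1$. From now on $\mu$ denotes this root. The map $\lambda\mapsto\mu$ sends $[0,\infty)$ onto $[1,\infty)$.

\begin{lemma}\label{evans}
Let $\re\lambda\ge0$. The equation $\cL h=\lambda h$ has a nonzero solution in $X$, locally in $D(A)$, if and only if $(\mu-1)P_a(\mu)=0$. This solution is unique up to a factor. If $\re\lambda>0$, the same holds with $L^2$ in place of $X$.
\end{lemma}

\begin{proof}
The coefficients of the equation converge exponentially. So on each half-line there is a fundamental system asymptotic, together with its derivatives, to that of $h'''-h'=\lambda h$ (see \cite[Ch.~3]{CL}).

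For $x<0$ let $g=e^{\mu x}(\mu-q)^2$. A substitution using \eqref{q} gives
\[
g'''+(2\phi-1)g'=\lambda g .
\]
Thus $h=g'\sim\mu(\mu+1)^2e^{\mu x}$ solves $\cL h=\lambda h$ for $x<0$, and it spans the solutions admissible at $-\infty$. Continue $h$ to $x>0$ by the vertex conditions. With $g$ and its derivatives evaluated at $0-$,
\[
h(0+)=g',\qquad h'(0+)=g''+2ag',\qquad h''(0+)=g'''+2ag''+2a^2g' .
\]
For $x>0$, the function $z(x)=g(-x)$ solves the adjoint equation. Therefore
\[
B(h,z)=h''z-h'z'+hz''+(2\phi-1)hz
\]
is constant on $(0,\infty)$. The functional $B(\cdot,z)$ is nonzero. Since $z=O(e^{-\re\mu\,x})$, it vanishes on the two-dimensional space of solutions admissible at $+\infty$. So $h$ is admissible exactly when $D(\lambda):=B(h,z)=0$. Evaluating at $0+$ and using the equation for $g$, we get
\[
D(\lambda)=\lambda g^2+2(g''+ag')(g'+ag).
\]
Put $p=\mu-a$ and $s=1-a^2$. At $0-$ we have $g=p^2$, $g'=\mu p^2-ps$ and $g''=\mu^2p^2-2\mu ps+aps+s^2/2$. Hence
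\[
g'+ag=p(\mu^2-1),\qquad g''+ag'=\mu p(\mu^2+a^2-2)+s^2/2,
\]
and we arrive at
\begin{equation}\label{D}
D(\lambda)=(\mu^2-1)(\mu-a)P_a(\mu).
\end{equation}
The factors $\mu+1$ and $\mu-a$ do not vanish, which proves the lemma.
\end{proof}

\begin{lemma}\label{roots}
If $-1<a<0$, then $P_a$ has no root with $\re\mu\ge1$. If $0<a<1$, it has exactly one, which is simple, real and larger than $1$.
\end{lemma}

\begin{proof}
With $d=1-a\in(0,2)$ we have $P_a(1+z)=3z^4+c_3z^3+c_2z^2+c_1z+c_0$, where
\[
c_3=7+5d,\qquad c_2=4+5d+5d^2,\qquad c_1=d^2(1+3d),\qquad c_0=-ad^3 .
\]
A nonzero imaginary root $z$ would force $z^2=-c_1/c_3$ and $c_1c_2c_3-3c_1^2-c_0c_3^2=0$. But
\[
c_1c_2c_3-3c_1^2-c_0c_3^2=d^2(28+188d+243d^2+142d^3+23d^4)>0 .
\]
Also $c_0\ne0$ for $a\ne0$. So the number of roots with $\re\mu\ge1$ is constant for $a\in(-1,0)$ and for $a\in(0,1)$. Finally, $P_0=(3\mu^2-1)(\mu^2-1)$, and the simple root $1$ moves to $1+a/4+O(a^2)$.
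\end{proof}

\begin{lemma}\label{shelf}
There is a unique $\Xi\in X$, locally in $D(A)$, such that $E\Xi=\mathbf 1_{(0,\infty)}$. It spans the solutions of $\cL h=0$ in $X$, it belongs to $X^1\cap L^\infty$, and
\[
\Xi(+\infty)=1,\qquad\langle\Xi,\phi\rangle=-\tfrac32 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{evans}, the solutions of $\cL h=0$ in $X$ are the multiples of the one that equals $\phi'$ for $x<0$. For this solution $Eh=0$ on the left. On the right $Eh$ is constant, with value
\[
-[h'']=-2a\big(\phi''(0-)+a\phi'(0-)\big)=a(1-a^2)\phi(0)\ne0 .
\]
Dividing by this number gives $\Xi$. It tends to $1$ because it has no growing component.

Let $\phi_\omega=\frac32\omega\sech^2\big(\frac{\sqrt\omega}{2}|x|-\tanh^{-1}\frac a{\sqrt\omega}\big)$ and $p=-\partial_\omega\phi_\omega|_{\omega=1}$. Then $Ep=\phi$, $[p]=0$ and $[p']=2ap(0)$. By Green's formula,
\[
\langle\Xi,\phi\rangle=\int_0^\infty p=-\partial_\omega(3\sqrt\omega+3a)\big|_{\omega=1}=-\tfrac32 .\qedhere
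\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{spec}]
Weyl sequences supported far from the vertex show that $i\R\subset\sigma(\cL)$. Since $\cL-A$ is $A$-compact, $\cL-\lambda$ is Fredholm of index zero for $\re\lambda\ne0$. So the remaining spectrum consists of eigenvalues. The reflection $x\mapsto-x$ preserves $D(A)$ and anticommutes with $\cL$, so it is enough to consider $\re\lambda\ge0$.

For $\re\lambda>0$, apply Lemmas \ref{evans} and \ref{roots}. For $\lambda\in i\R$, one characteristic root is imaginary and the other two have real parts $\ge1$ and $\le-1$. An eigenfunction in $L^2$ would then lie in $X$. This forces $\lambda=0$, but $\Xi\notin L^2$.

Suppose finally that $(\cL-\lambda_a)k=h$ for some $k\in D(A)$, with $h$ as in the proof of Lemma \ref{evans}. The function $\partial_\lambda h$ solves the same equation and decays at $-\infty$. So $\partial_\lambda h-k$ is a multiple of $h$, and $\partial_\lambda h$ decays at $+\infty$ too. Letting $x\to+\infty$ in $D'(\lambda_a)=B(\partial_\lambda h,z)+B(h,\partial_\lambda z)$ gives $D'(\lambda_a)=0$. This contradicts \eqref{D} and Lemma \ref{roots}.
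\end{proof}

\begin{remark}\label{gap}
The criterion in \cite[Section 4]{AC} uses that $\langle Eh,h\rangle$ is constant along the linearized flow. For real $h\in D(A)$, however,
\[
2\langle\cL h,Eh\rangle=[(Eh)^2],\qquad[Eh]=-2a\{h'\}.
\]
Thus $Eh$ is in general discontinuous at the vertex, the skew-symmetry of $\partial_x$ cannot be applied to it, and the form is not conserved. This affects the proof for both signs of $Z$. By Theorem \ref{spec}, the conclusion remains true for bumps only.
\end{remark}

The nonlinear analysis needs the following uniform estimate, valid for both signs of $a$.

\begin{proposition}\label{resolvent}
Let $\tau\in\R$, $h\in X^1$, $f\in X\cap H^1_\loc$ and $g\in X$ satisfy $i\tau h-\cL h=f'+g$. Then, with $C$ independent of $\tau$,
\[
\|h\|_{X^1}\le C\big(\|f\|_X+\|g\|_X+|\langle h,\phi\rangle|\big).
\]
\end{proposition}

\begin{proof}
The function $h$ is locally in $D(A)$. Multiply the equation by $e^{-x/2}\bar h$, take real parts and use \eqref{garding}. This gives
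\[
\|h\|_{X^1}\le C\big(\|h\|_{L^2(-R_0,R_0)}+\|f\|_X+\|g\|_X\big).
\]
If the proposition fails, there are $\tau_k,h_k,f_k,g_k$ with $\|h_k\|_{X^1}=1$ and $\|f_k\|_X+\|g_k\|_X+|\langle h_k,\phi\rangle|\to0$. Along a subsequence, $h_k\to h$ weakly in $X^1$ and strongly in $L^2_\loc$. The inequality above shows that $h\ne0$. If $|\tau_k|\to\infty$, dividing the equation by $\tau_k$ gives $h=0$. So we may assume that $\tau_k\to\tau$. Then $\cL h=i\tau h$ and $\langle h,\phi\rangle=0$. Lemmas \ref{evans}--\ref{shelf} give $h=0$, a contradiction.
\end{proof}

\section{A threshold functional}\label{sec:thr}

For $u\in L^2$, let $\nu(u)$ be the bottom of the spectrum of $H_u=-\partial_x^2+a\delta+\frac14-\frac u3$, that is,
\[
\nu(u)=\inf\Big\{\int\Big(f'^2+\big(\tfrac14-\tfrac u3\big)f^2\Big)+af(0)^2:\ f\in H^1,\ \|f\|=1\Big\}.
\]
By \eqref{q}, $H_\phi\sqrt\phi=0$. Hence $\nu(\phi)=0$, and this is a simple isolated eigenvalue. In this section $u=\phi+v$ with $\|v\|\le\ep_0$, where $\ep_0$ is small.

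\subsection{The Miura variables}

Let $I_-=(-\infty,0)$, $I_+=(-1,\infty)$ and $J=(-1,0)$. The operator $\partial_x-q=\phi^{-1}\partial_x\phi$ is an isomorphism from $H^1(I_\pm)$ to $L^2(I_\pm)$, because $1/\phi\notin L^2(I_\pm)$ and its inverse has a kernel bounded by $Ce^{-|x-y|}$. By the implicit function theorem, the equations
\begin{equation}\label{ric}
w_\pm'-qw_\pm+w_\pm^2=-v/3\quad\text{on }I_\pm
\end{equation}
have unique small solutions $w_\pm\in H^1(I_\pm)$. They depend smoothly on $v$, and $\|w_\pm\|_{H^1}\le C\|v\|$, $|w_\pm|\le\frac14$. By compactness and uniqueness, weak convergence of $v$ implies locally uniform convergence of $w_\pm$. The functions $m_\pm=w_\pm-q/2$ satisfy
\begin{equation}\label{miura}
m_\pm'+m_\pm^2=\tfrac14-\tfrac u3,\qquad[m_+]=a .
\end{equation}
We write $w=w_-$ on $x<0$ and $w=w_+$ on $x>0$. Integration of \eqref{ric} gives
\begin{equation}\label{kernel}
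w_\pm(x)=\frac13\int_x^{\pm\infty}\frac{\phi(y)}{\phi(x)}\exp\Big(\int_x^yw_\pm\Big)v(y)\,dy .
\end{equation}
The kernel lies between $ce^{-5|x-y|/4}$ and $Ce^{-3|x-y|/4}$. Therefore, for all $y\le0$,
\begin{equation}\label{wbounds}
\|w\|_*+\|w_\pm\|_{L^\infty(J)}\le C\|v\|_*,\qquad\int_{-\infty}^0|w|\le C\|v\|_X,\qquad\int_{-\infty}^yw^2\le C\int_{-\infty}^yv^2 .
\end{equation}
Define $\rho=w_--w_+$ on $\bar J$ and
\[
\kappa=\phi(0)\rho(0).
\]
Multiplying \eqref{ric} by $\phi$ and integrating, and then subtracting the two equations on $J$, we get
\begin{equation}\label{kappa}
\kappa=-\tfrac13\langle v,\phi\rangle-\int\phi w^2,\qquad\phi\rho=\kappa\exp\Big(-\int_0^x(w_-+w_+)\Big)\ \text{ on }J .
\end{equation}

\begin{lemma}\label{static}
We have $\kappa=\big(6(1+a)+O(\|v\|)\big)\nu(u)$ and
\begin{equation}\label{darboux}
\|u\|^2-\|\phi\|^2+6\kappa=9\int(w'+qw)^2-18a\big(w(0-)^2+w(0+)^2\big)+O(\|v\|^3).
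\end{equation}
If $a<0$, the right side of \eqref{darboux} is at least $c\|v\|^2$.
\end{lemma}

\begin{proof}
The function $\psi=\sqrt\phi\exp\int_0^xw$ belongs to $H^1$, and $\|\psi-\sqrt\phi\|\le C\|v\|$. By \eqref{miura}, $H_u\psi=\rho(0)\psi(0)\delta$. By perturbation theory, $H_u$ has a ground state $\psi_1$ with $\|\psi_1-\sqrt\phi\|_{H^1}\le C\|v\|$. Pairing with it gives $\nu(u)\langle\psi,\psi_1\rangle=\rho(0)\psi(0)\psi_1(0)$. The first claim follows, since $\int\phi=6(1+a)$.

By \eqref{kappa}, the left side of \eqref{darboux} equals $\|v\|^2-6\int\phi w^2$. By \eqref{ric}, $\|v\|^2=9\int(w'-qw)^2+O(\|v\|^3)$. By \eqref{q},
\[
\int(w'-qw)^2-\int(w'+qw)^2=-2\int q(w^2)'=\tfrac23\int\phi w^2-2a\big(w(0-)^2+w(0+)^2\big).
\]
This proves \eqref{darboux}. On each half-line we have
\[
w(x)=\frac{\phi(x)}{\phi(0)}w(0\pm)+\int_0^x\frac{\phi(x)}{\phi(y)}(w'+qw)(y)\,dy,
\]
so $\|w\|_{H^1}\le C(|w(0\pm)|+\|w'+qw\|)$ there. Together with \eqref{ric}, this gives the last claim.
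\end{proof}

\subsection{The evolution of \texorpdfstring{$\kappa$}{kappa}}

Now let $u$ be a solution with $\|v(t)\|\le\ep_0$ on a compact interval $I$. By weak continuity, $w_\pm$ are continuous in $(t,x)$ and $\kappa$ is continuous in $t$.

\begin{lemma}\label{mkdv}
In the sense of distributions, $\partial_tw_\pm=\frac13\partial_x(2um_\pm-u_x)$. This holds on $I_-$ for $w_-$ and on $J$ for $w_+$.
\end{lemma}

\begin{proof}
Fix one of the two signs and a test function $\zeta(x)$ supported in the stated interval. Let $U$ and $N$ be mollifications in time of $u$ and $u^2$. Let $\tilde w$ and $\tilde m$ be the Miura variables of $U$ with the chosen sign.

At a fixed time, solve $f'-2\tilde mf=-\zeta$. For the sign $-$ take $f=0$ to the right of the support of $\zeta$. For the sign $+$ take $f=0$ to the left of it, and $f$ continuous at the vertex. Then $f$ decays exponentially, and $f'$ is bounded uniformly in the mollification.

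We claim that $f\in D(A)$. Put $W=\frac14-\frac U3$, which is continuous and uniformly locally in $H^1$. By \eqref{miura}, $f\in H^3(\R\setminus\{0\})$. For the sign $-$, $f$ vanishes near the vertex. For the sign $+$, near the vertex we have $f'=2\tilde mf$ and $f''=2(W+\tilde m^2)f$. Hence $[f']=2af(0)$ and $[f'']=4a\{\tilde m\}f(0)=2a\{f'\}$, as claimed.

On each half-line, \eqref{miura} gives the factorization
\[
Af+\tfrac43Uf'+\tfrac23U'f=f'''-4Wf'-2W'f=(\partial_x+2\tilde m)\partial_x(\partial_x-2\tilde m)f=-(\zeta''+2\tilde m\zeta').
\]
Moreover $\langle U,\frac43Uf'+\frac23U'f\rangle=\langle U^2,f'\rangle$. So Definition \ref{sol} b) yields
\[
\langle U_t,f\rangle=\int U(\zeta''+2\tilde m\zeta')+\langle U^2-N,f'\rangle .
\]
Differentiating \eqref{ric} in time gives $\tilde w_{tx}+2\tilde m\tilde w_t=-U_t/3$, whence $\int\zeta\tilde w_t=-\frac13\langle U_t,f\rangle$. As the mollification is removed, $U\to u$ in $L^2_{t,x}$ and $U^2-N\to0$ in $L^1_{t,x}$, locally in time. In the limit,
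\begin{equation}\label{weakw}
\frac d{dt}\int\zeta w_\pm=-\frac13\int u(\zeta''+2m_\pm\zeta'),
\end{equation}
which is the assertion.
\end{proof}

Fix $j\in C_c^\infty(J)$ with $j\ge0$ and $\int j=1$, and put $\eta(x)=\int_x^\infty j$. Fix also a smooth $\xi:\R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$.

\begin{proposition}\label{law}
On $I$, the function $\kappa$ either vanishes identically or never vanishes. In the second case the following hold.
\begin{enumerate}
\item[(i)] Let $[0,t]\subset I$, $L\ge1$, $k\in\{0,1\}$ and $\zeta(s,x)=\eta(x)\,\xi\big(\frac{x+k(t-s)}L\big)$. Then
\begin{equation}\label{master}
\log\frac{\kappa(t)}{\kappa(0)}=\frac23\int_0^t\kappa\,(1+O(\|v\|))\,ds-2\int\zeta w\,dx\,\Big|_{s=0}^{s=t}+\int_0^tR\,ds+O\big(\sup_{[0,t]}\|v\|\big),
\end{equation}
where $|R|\le CL^{-1/2}\|v\|$ if $k=0$, and $|R|\le CL^{-1}$ if $k=1$.
\item[(ii)] If $\|v\|_X$ is bounded on $I$, there is an absolutely continuous function $\Lambda$, with $\Lambda(t)$ determined by $v(t)$, such that
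\begin{equation}\label{Lambda}
\Lambda=\frac{e^{O(\|v\|_X)}}\kappa,\qquad\frac{d\Lambda}{dt}=-\frac23\,e^{O(\|v\|_X)} .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
On $J$, Lemma \ref{mkdv} gives $\rho_t=\frac23(u\rho)_x$, and \eqref{miura} gives $\rho_x=(\rho-2m_-)\rho$. Thus
\[
\rho_t=\tfrac23\,(u_x-2um_-+u\rho)\,\rho .
\]
The factor in parentheses belongs to $L^2(I\times J)$. For almost every $x$ this is a linear differential equation in $t$. So the first statement follows from \eqref{kappa}.

Let $\kappa\ne0$ and $K=\int j\log|\phi\rho|$. By \eqref{wbounds} and \eqref{kappa},
\[
K=\log|\kappa|+O(\|v\|_*),\qquad\int ju\rho=\kappa\,(1+O(\|v\|_*)).
\]
The equation for $\rho$ gives $\frac{dK}{ds}=-\frac23\int u(j'+2m_-j)+\frac23\int ju\rho$. Write $\zeta=\eta\xi_L$, so that $\zeta_x=\xi_L'-j$. When we add twice \eqref{weakw}, the terms with $j'+2m_-j$ cancel:
\begin{equation}\label{G}
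\frac d{ds}\Big(K+2\int\zeta w\Big)=\frac23\int ju\rho+R,\qquad R=2\int w\,\partial_s\xi_L-\frac23\int u(\xi_L''+2m_-\xi_L').
\end{equation}
Since $\phi(\xi_L''-q\xi_L')=(\phi\xi_L')'$, the last integral equals
\[
\int v(\xi_L''-q\xi_L')+2\int uw\xi_L' .
\]
This gives the bound on $R$ for $k=0$. For $k=1$, note that $\xi_L'$ is supported in $x\le-L$, where $q=-1+O(e^x)$. By \eqref{ric}, the last expression is then
\[
-3\int(w'+w)(\xi_L''+\xi_L')+O(L^{-1})=-3\int w\xi_L'+O(L^{-1}).
\]
So $R=2\int w(\partial_s\xi_L+\xi_L')+O(L^{-1})=O(L^{-1})$. Integrating \eqref{G} proves (i).

For (ii), take $k=0$ and let $L\to\infty$ in the integrated form of \eqref{G}. By \eqref{wbounds}, the function $G=K+2\int\eta w$ satisfies $G=\log|\kappa|+O(\|v\|_X)$ and $\frac{dG}{dt}=\frac23\kappa(1+O(\|v\|_*))$. Take $\Lambda=\operatorname{sgn}(\kappa)e^{-G}$.
\end{proof}

\section{Nonlinear dynamics near the tail and bump solutions on two half-lines}\label{sec:dyn}

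Fix any sufficiently small $\ep_0>0$, depending on $a$. Let $u$ be a solution on $[0,\infty)$ with datum $u_0=\phi+v_0$, $\|v_0\|<\ep_0$. Its \emph{escape time} is
\[
T(u)=\inf\{t\ge0:\|u(t)-\phi\|>\ep_0\}\in(0,\infty].
\]
The function $\|v\|^2=\|u\|^2-\|\phi\|^2-2\langle v,\phi\rangle$ is lower semicontinuous, and it is the sum of a nonincreasing and a continuous function. Hence $\|v(T)\|=\ep_0$ if $T=T(u)<\infty$.

The main results are the following. The first one covers both profiles.

\begin{theorem}\label{main}
Let $0<|a|<1$.
\begin{enumerate}
\item[(i)] If $T(u)=\infty$, then $u(t)\to\phi$ in $L^2(-\infty,R)$ as $t\to\infty$, for every $R$. If in addition $u_0\in X$, there are only two possibilities:
\begin{itemize}
\item $\nu(u_0)=0$, and $\|u(t)-\phi\|_X$ decays exponentially;
\item $\nu(u_0)<0$, and $t\,(u(t)-\phi)\to-3\,\Xi$ in $X$.
\end{itemize}
\item[(ii)] $T(u)<\infty$ if $\|u_0\|<\|\phi\|$. Also $T(u)<\infty$ if $\nu(u_0)>0$ and $|x|^{1/2}u_0\in L^2(-\infty,0)$.
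\item[(iii)] Let $T_\ep$ be the infimum of $T(u)$ over all solutions with $\|u_0-\phi\|\le\ep$. As $\ep\to0$,
\[
T_\ep\asymp\log(1/\ep)\quad\text{if }a>0,\qquad T_\ep\asymp1/\ep\quad\text{if }a<0 .
\]
\end{enumerate}
\end{theorem}

The data $(1-\ep)\phi$ belong to $D(A)\cap X$ and escape by (ii). So both profiles are unstable in $L^2$, and also in $H^1$ in the sense of \cite{AC2}.

\begin{theorem}\label{tail}
Let $-1<a<0$. There is $\ep_1\in(0,\ep_0)$ such that the following hold for data with $\|u_0-\phi\|\le\ep_1$.
\begin{enumerate}
\item[(i)] If $\nu(u_0)\le0$, then $T(u)=\infty$ and
\[
\sup_{t\ge0}\|u(t)-\phi\|^2\le C\big(\|u_0\|^2-\|\phi\|^2\big)\le C'\|u_0-\phi\| .
\]
Consequently, if $|x|^{1/2}u_0\in L^2(-\infty,0)$, then $T(u)=\infty$ if and only if $\nu(u_0)\le0$.
\item[(ii)] If $\nu(u_0)>0$ and $\|u_0-\phi\|+\|u_0-\phi\|_X\to0$, then
\[
\nu(u_0)\,T(u)\longrightarrow\frac1{4(1+a)} .
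\]
\item[(iii)] For each $s\in[0,\frac12)$ there are data arbitrarily close to $\phi$ in $L^2$, with $|x|^su_0\in L^2$ and $\nu(u_0)>0$, for which every solution has $T(u)=\infty$.
\end{enumerate}
\end{theorem}

We prepare the proofs with three lemmas.

\begin{lemma}\label{mono}
Suppose that $\|v\|\le\ep_0$ on $[0,t]$. If $\chi=\chi_{y(s)}$ with $0\le\dot y\le\frac12$, then
\begin{equation}\label{m1}
\frac d{ds}\int\chi v^2+c\int|\chi'|(v^2+v_x^2)\le Ce^{y(s)/2}\|v\|_*^2 .
\end{equation}
Moreover, for all $y\in\R$,
\begin{align}
\int\chi_yv(t)^2&\le\int\chi_{y-t/2}\,v_0^2+Ce^{y/2}\sup_{[0,t]}\|v\|^2,\label{m2}\\
\|v(t)\|_X^2&\le e^{-t/4}\|v_0\|_X^2+C\sup_{[0,t]}\|v\|^2.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{energy} to $v$. We have $\chi_s+\chi'-\chi'''\le-\frac14|\chi'|$. By \eqref{sob}, the cubic term is at most $C\ep_0\int|\chi'|(v^2+v_x^2)$, and the vertex term is at most $\int|\chi'|v_x^2+C\int_{-1}^1|\chi'|v^2$. Since $\chi\le e^{(y-x)/2}$, this last integral and the terms containing $\phi$ are bounded by $Ce^{y/2}\|v\|_*^2$. This proves \eqref{m1}. Integrating along $y(s)=y-(t-s)/2$ gives \eqref{m2}. Multiplying \eqref{m2} by $e^{-y/2}$ and letting $y\to-\infty$ gives \eqref{m3}.
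\end{proof}

\begin{lemma}\label{spacetime}
There are $\gamma,\ep_*>0$ with the following property. Let $I=[t_0,t_1]$, and let $h\in L^\infty(I;X)\cap L^2(I;X^1)$ be a weakly continuous solution of $h_t=\cL h+f_x+g$, with $f_x\in L^1(I;L^2_\loc)$. Assume that for some $r\in L^2(I)$,
\[
\|f\|_X+\|g\|_X+|\langle h,\phi\rangle|\le r+\ep_*\|h\|_{X^1} .
\]
Then, for $t\in I$,
\begin{equation}\label{st}
\|h(t)\|_X^2\le C\int_Ie^{-2\gamma|t-s|}r(s)^2ds+C\big(e^{-2\gamma(t-t_0)}+e^{-2\gamma(t_1-t)}\big)\sup_I\|h\|_X^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t_0+2\le t\le t_1-1$. Let $\theta(s)=e^{-\gamma|s-t|}\min\{1,\operatorname{dist}(s,\R\setminus I)\}$. Then $\theta h$ solves the same equation on $\R$, with $\theta f$ and $\theta g+\theta'h$ in place of $f$ and $g$. Take the Fourier transform in time, and apply Proposition \ref{resolvent} and Plancherel's theorem:
\[
\int\theta^2\|h\|_{X^1}^2\le C\int\theta^2r^2+C\ep_*^2\int\theta^2\|h\|_{X^1}^2+C\int\theta'^2\|h\|_X^2 .
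\]
On $[t_0+1,t_1-1]$ we have $|\theta'|=\gamma\theta$. So, for small $\gamma$ and $\ep_*$, the integral $\int\theta^2\|h\|_{X^1}^2$ is bounded by the right side of \eqref{st}. Finally, \eqref{energy} and \eqref{garding} give $\frac d{ds}\|h\|_X^2\le C(\|h\|_X^2+r^2)$. Hence $\|h(t)\|_X^2\le C\int_{t-1}^t(\|h\|_X^2+r^2)$, and \eqref{st} follows.
\end{proof}

If $\|v\|\le\ep_0$, then \eqref{sob}, \eqref{wbounds} and \eqref{kappa} give
\begin{equation}\label{small}
\|vh\|_X\le C\ep_0\|h\|_{X^1},\qquad|\langle v,\phi\rangle+3\kappa|\le C\|v\|_*^2\le C\ep_0\|v\|_X .
\end{equation}
So, for solutions with values in $X$, Lemma \ref{spacetime} applies to $h=v$ with $f=v^2$, $g=0$ and $r=3|\kappa|$.

\begin{lemma}\label{liouville}
If $u$ is a solution on $\R$ with $\sup\|v\|\le\ep_0$ and $\sup\|v\|_X<\infty$, then $u=\phi$.
\end{lemma}

\begin{proof}
If $\kappa\not\equiv0$, then by \eqref{Lambda} the function $\Lambda$ never vanishes, while its derivative is bounded above by a negative constant on all of $\R$. This is impossible, so $\kappa\equiv0$. Now let $t_0\to-\infty$ and $t_1\to\infty$ in \eqref{st}.
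\end{proof}

In the rest of this section the constants may also depend on $\ep_0$. By Lemma \ref{static} and Proposition \ref{law}, $\kappa(t)$ has the sign of $\nu(u_0)$ up to the time $T=T(u)$.

\begin{proof}[\bf Proof of Theorem \ref{main} (i) and (ii)]
(i) Let $T=\infty$ and $t_k\to\infty$, and put $u_k(t)=u(t_k+t)$. By \eqref{kato}, the integrals $\int_t^{t+1}\int_y^{y+1}(\partial_xu_k)^2$ are bounded uniformly in $k$, $t$ and $y$. By the equation and the Aubin-Lions lemma, a subsequence converges to some $\tilde u=\phi+\tilde v$, strongly in $L^2_\loc(\R^2)$ and weakly in $L^2$ at each time. The limit is weakly continuous, satisfies Definition \ref{sol} b), and has $\|\tilde v\|\le\ep_0$. By \eqref{m1} and \eqref{m2}, for all $t$ and $y$,
\begin{equation}\label{tight}
\limsup_k\Big(\int\chi_y(u_k(t)-\phi)^2+\int_t^{t+1}\!\!\int|\chi_y'|\,\big(\partial_x(u_k-\phi)\big)^2\Big)\le Ce^{y/2}.
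\end{equation}
So $\tilde u$ is a solution on $\R$, and $\|\tilde v(t)\|_X\le C$. By Lemma \ref{liouville}, $\tilde v=0$.

The convergence in $L^2_\loc(\R^2)$ and \eqref{tight} now give $\int_{t_k-1}^{t_k}\int\chi_0v^2\to0$. By \eqref{m1}, $\frac d{dt}\int\chi_0v^2\le C\int\chi_0v^2$. Hence $\int\chi_0v(t_k)^2\to0$. As the sequence $t_k$ was arbitrary, the first claim follows.

Assume in addition that $u_0\in X$, and let the constants depend on $u_0$. By \eqref{m3}, $\|v\|_X$ is bounded. The case $\kappa>0$ is impossible, since then $\Lambda>0$ and $\frac{d\Lambda}{dt}\le-c$ on $[0,\infty)$. If $\kappa\equiv0$, then \eqref{st} gives $\|v(t)\|_X\le Ce^{-\gamma t}$.

If $\kappa<0$, then \eqref{Lambda} gives $|\kappa|\le C/(1+t)$, and \eqref{st} gives $\|v\|_X\le C/(1+t)$. Returning to \eqref{Lambda}, we get $\frac{d\Lambda}{dt}\to-\frac23$, so $t\kappa(t)\to-\frac32$. For $t\ge1$, the function $h=v+3\Xi/t$ solves
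\[
h_t=\cL h+\big(vh-3\Xi v/t\big)_x-3\Xi/t^2 .
\]
By \eqref{small} and Lemma \ref{shelf}, $\langle h,\phi\rangle=-3\kappa-\frac9{2t}+O(t^{-2})=o(1/t)$. So Lemma \ref{spacetime} applies with $r=o(1/t)$, and $\|h(t)\|_X=o(1/t)$.

(ii) Suppose that $T=\infty$. By (i), $u(t)\to\phi$ weakly, so $\|\phi\|\le\|u_0\|$. This proves the first statement.

Suppose further that $\kappa>0$ and $|x|^{1/2}u_0\in L^2(-\infty,0)$, and let the constants depend on $u_0$. Integrating \eqref{m2} and the last inequality in \eqref{wbounds} over $y<0$, we get $\int_{-\infty}^0(1+|x|)w(t)^2\le C$ for all $t$. Use \eqref{master} with $k=0$ and $L=1+t^2$. Then $\int_0^t|R|\le C$, and the Cauchy-Schwarz inequality gives $|\int\zeta w|\le C\sqrt{\log(2+t)}$. Therefore
\[
\log\kappa(t)\ge\frac12\int_0^t\kappa-C\sqrt{\log(2+t)} .
\]
Dropping the integral, we find $\kappa(t)\ge c(1+t)^{-1/2}$. Inserting this bound, we find $\kappa(t)\to\infty$. This contradicts $|\kappa|\le C\ep_0$.
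\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{tail}]
By Lemma \ref{static} and Proposition \ref{cauchy}, up to the time $T$ we have
\begin{equation}\label{coer}
c\|v(t)\|^2\le\|u_0\|^2-\|\phi\|^2+6\kappa(t)\le C\|v_0\|+6\kappa(t).
\end{equation}
So there is $\kappa_*>0$ such that, if $\ep_1$ is small,
\begin{equation}\label{exit}
T<\infty\quad\Longrightarrow\quad\kappa(T)\ge\kappa_* .
\end{equation}

(i) Here $\kappa\le0$, so the claims follow from \eqref{coer}, \eqref{exit} and Theorem \ref{main} (ii).

(ii) Let $\delta=\|v_0\|+\|v_0\|_X$, so that $0<\kappa(0)\le C\delta$. By \eqref{m3}, $\|v\|_X\le C$ up to the time $T$. Then \eqref{Lambda} shows that $T<\infty$ and $T-t\le C/\kappa(t)$.

Fix a small $\vartheta\in(0,\kappa_*)$, let $\delta\ll\vartheta$, and let $t_1$ be the first time at which $\kappa=\vartheta$. On $[0,t_1]$, \eqref{coer} and \eqref{m3} give $\|v\|_X\le C\sqrt\vartheta$. By \eqref{Lambda},
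\[
\tfrac23\,t_1\big(1+O(\sqrt\vartheta)\big)=\Lambda(0)-\Lambda(t_1)=\frac{1+O(\delta)}{\kappa(0)}+O(1/\vartheta).
\]
Since $T-t_1\le C/\vartheta$, we obtain $\kappa(0)T=\frac32+O(\sqrt\vartheta)+O(\delta/\vartheta)$. Let $\delta\to0$, then $\vartheta\to0$, and use Lemma \ref{static}.

(iii) Fix $b\in(s+\frac12,1)$ and a small $\delta>0$. The constants may now depend on $b$. Take
\[
v_0=\delta(1+|x|)^{-b}\mathbf 1_{(-\infty,0)}+\sigma\phi .
\]
By \eqref{kappa}, for every $\kappa_0\in(0,\delta)$ there is $\sigma=O(\delta)$ such that $\kappa(0)=\kappa_0$. We show that $T=\infty$ if $\kappa_0$ is small enough.

For finite $t\le T$, use \eqref{master} with $k=1$ and $L=1+\vartheta t$, where $\vartheta\in(0,1)$ will be fixed below. Then $\int_0^t|R|\le C/\vartheta$.

At the initial time, \eqref{kernel} gives $w(0,x)\le-c\delta(1+|x|)^{-b}+Ce^{x}$ for $x<0$. Also $0\le\zeta\le1$, and $\zeta(0,\cdot)=1$ on $(-t-1,-1)$. Hence
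\[
\int\zeta w\,\Big|_{s=0}\le-c\delta t^{1-b}+C .
\]
At time $t$, \eqref{m2} and \eqref{wbounds} give $\int_{-\infty}^yw(t)^2\le C\delta^2(1+t)^{1-2b}+Ce^{y/2}$ for $y\le0$. Split the interval $(-2L,0)$ at $y=-2\log(2+t)$ and apply the Cauchy-Schwarz inequality to each part:
\[
\Big|\int\zeta w\,\Big|_{s=t}\,\Big|\le\int_{-2L}^0|w(t)|\le C\sqrt\vartheta\,\delta t^{1-b}+C\sqrt{\log(2+t)} .
\]
We fix $\vartheta$ so small that $C\sqrt\vartheta\le c/2$. Then \eqref{master} yields
\[
\kappa(t)\le C_\delta\,\kappa_0\exp\Big(\int_0^t\kappa-c\delta t^{1-b}\Big),
\]
with a new $c>0$ and with $C_\delta$ independent of $\kappa_0$. The function $e^{-c\delta t^{1-b}}$ is integrable on $(0,\infty)$. So, if $\kappa_0$ is small, a continuity argument gives $\int_0^t\kappa\le1$ and $\kappa(t)<\kappa_*$ for all finite $t\le T$. By \eqref{exit}, $T=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (iii)]
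Let $a<0$. For $u_0=(1-\ep/\|\phi\|)\phi$ we have $\nu(u_0)\asymp\ep$, by \eqref{kappa} and Lemma \ref{static}. So $T_\ep\le C/\ep$ by Theorem \ref{tail} (ii).

Conversely, let $\|v_0\|\le\ep$ and $T<\infty$. Then $0<\kappa(0)\le C_1\ep$. By \eqref{exit}, there is a first time $t\le T$ with $\kappa(t)=2C_1\ep$. On $[0,t]$ we have $\|v\|\le C\sqrt\ep$, by \eqref{coer}. Formula \eqref{master} with $k=0$ and $L=1+t$ gives
\[
\log2\le C\ep t+C\sqrt{\ep(1+t)} .
\]
Hence $T\ge t\ge c/\ep$.

Let $a>0$. Testing the equation with $\phi$ gives $\frac d{dt}\langle v,\phi\rangle=-\int\phi'v^2$. Since $\|u\|$ is nonincreasing, it follows that $\|v(t)\|^2\le\|v_0\|^2+C\int_0^t\|v\|^2$. So $T_\ep\ge c\log(1/\ep)$.

For the upper bound take $v_0=-6\ep\phi'-3\ep^2\phi^2\in X$, which has norm $O(\ep)$. Then $w_\pm=\ep\phi$ at $t=0$, so $\kappa\equiv0$. By \eqref{darboux},
\[
\|u_0\|^2-\|\phi\|^2=-36a\phi(0)^2\ep^2+O(\ep^3).
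\]
Thus $2\langle v(t),\phi\rangle\le\|u_0\|^2-\|\phi\|^2\le-c\ep^2$, and $\|v(t)\|_X\ge c\ep^2$ for all $t$. On the other hand, for finite $t_1\le T$, \eqref{m3} and \eqref{st} give $\|v(t_1/2)\|_X\le Ce^{-\gamma t_1/2}$. Therefore $T\le C\log(1/\ep)$.
\end{proof}

\section{The tail and bump solutions on a balanced general star graph}\label{sec:graph}

Let $\mathcal G$ have $n\ge1$ incoming and $n$ outgoing edges. Conditions \eqref{vertex} couple the $j$-th incoming edge with the $j$-th outgoing one, and they define a skew-self-adjoint operator when these two edges carry the same coefficients $\alpha_j>0>\beta_j$ \cite[Section 6]{AC}. We write $u_j$ for the restriction of $u$ to this pair. Assume $0<Z^2<4|\beta_j|/\alpha_j$ for all $j$, and put
\[
k_j=\sqrt{|\beta_j|/\alpha_j},\qquad a_j=\frac Z{2k_j},\qquad U_Z=\big(|\beta_j|\,\phi_{a_j}(k_jx)\big)_{1\le j\le n},
\]
where $\phi_a$ is the profile of Section \ref{sec:pre}. For a datum $u_0$, let $\nu_j$ be the bottom of the spectrum of
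\[
-\partial_x^2+\frac Z2\,\delta+\frac{|\beta_j|}{4\alpha_j}-\frac{u_{0,j}}{3\alpha_j}.
\]

\begin{theorem}\label{graph}
Under these assumptions the following hold.
\begin{enumerate}
\item[(i)] The spectrum of the linearization of \eqref{kdvG}-\eqref{vertex} at $U_Z$ is $i\R$ if $Z<0$. If $Z>0$, it consists of $i\R$ and the $2n$ eigenvalues $\pm|\beta_j|k_j\lambda_{a_j}$, counted with multiplicity.
\item[(ii)] $U_Z$ is nonlinearly unstable in $L^2(\mathcal G)$. Fix a small ball around $U_Z$. The shortest time in which a perturbation of size $\ep$ leaves it is of order $\log(1/\ep)$ if $Z>0$, and of order $1/\ep$ if $Z<0$. Every solution that never leaves it converges to $U_Z$ in $L^2$ on the incoming edges and on bounded parts of the outgoing edges.
\item[(iii)] Let $Z<0$ and let $u_0$ be close enough to $U_Z$ in $L^2(\mathcal G)$. If $\nu_j\le0$ for all $j$, the solution never leaves the ball. If $|x|^{1/2}u_0$ is square integrable on the incoming edges, the converse holds as well.
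\end{enumerate}
\end{theorem}

\begin{proof}
The problem is the direct sum of $n$ problems on two half-lines. The substitution
\[
u_j(t,x)=|\beta_j|\,\tilde u_j(|\beta_j|k_jt,\,k_jx)
\]
turns the $j$-th one into \eqref{kdv} with $a=a_j$, and $\nu_j=k_j^2\,\nu(\tilde u_j(0))$. A small ball in $L^2(\mathcal G)$ lies between two products of small balls. So the claims follow from Theorems \ref{spec}, \ref{main} and \ref{tail}.
\end{proof}

\begin{remark}
In \cite[Section 6]{AC} the perturbations are also required to take the same value at the vertex on all edges. This does not change the conclusions on stability. For tails there is no unstable eigenfunction even without this restriction. When all coefficients agree, the unstable eigenfunction of the bump may be taken equal on all pairs of edges, and the escaping solutions with data $(1-\ep)U_Z$ have this symmetry too.
\end{remark}

\section{Appendix}

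We prove here the results on the Cauchy problem. The method is that of Kato \cite{Kato}, with a contraction argument as in Rosier \cite{Rosier}.

\begin{proof}[\bf Proof of Lemma \ref{ident}]
It is enough to consider real $h$. On each half-line,
\[
2\chi hh'''=\big(\chi(2hh''-h'^2)-2\chi'hh'+\chi''h^2\big)'+3\chi'h'^2-\chi'''h^2 .
\]
The vertex conditions give $[2hh''-h'^2]=0$ and $[hh']=2ah(0)^2$. This proves the first identity.

For \eqref{energy}, let $h^\ep$ and $F^\ep$ be mollifications in time, one-sided near the ends of $I$. Then $Ah^\ep=h^\ep_t-F^\ep\in L^2_\loc$ in the weak sense. So $h^\ep(t)$ is in $H^3$ up to the vertex on each side, and testing with $D(A)$ gives the vertex conditions. Thus \eqref{energy} holds for $h^\ep$ and for $h^\ep-h^{\ep'}$. Now $h^\ep\to h$ in $L^2H^1_\loc$ and $F^\ep\to F$ in $L^1L^2_\loc$, while $h^\ep$ is bounded in $L^\infty L^2_\loc$. The identity for the differences shows that $h^\ep$ is a Cauchy family in $C_tL^2_\loc$. We can therefore pass to the limit.
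\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{cauchy}]
\emph{Estimates.} For a solution, $(u^2)_x\in L^1_\loc L^2_\loc$ by Sobolev's inequality. Apply \eqref{energy} with $\chi=\chi_y$ and bound the cubic and vertex terms by \eqref{sob} and Young's inequality. This gives \eqref{kato}. Integrate it in time and let $y\to+\infty$. The right side tends to $0$ by dominated convergence, so $\|u(t)\|$ is nonincreasing.

\emph{Data in $X$.} Multiply \eqref{kato} by $e^{-y/2}$, apply Gronwall's lemma, and let $y\to-\infty$. This gives $u\in L^\infty_\loc X\cap L^2_\loc X^1$. The difference $h$ of two solutions $u_1,u_2$ solves $h_t=Ah+((u_1+u_2)h)_x$. By \eqref{energy} and \eqref{sob},
\[
\frac d{dt}\|h\|_X^2\le-c\|h\|_{X^1}^2+C\|h\|_X^2+C\|u_1+u_2\|\,\|h\|_{X^1}^{3/2}\|h\|_X^{1/2}\le C'\|h\|_X^2 .
\]
This proves uniqueness.

\emph{Existence.} For $h_0\in D(A)$, the identity \eqref{energy} with $F=0$ and $\chi=\chi_y$ gives
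\[
\sup_y\int_0^1\!\!\int_y^{y+1}|\partial_xe^{tA}h_0|^2\le C\|h_0\|^2 .
\]
By density and Minkowski's inequality, the mild solution of $h_t=Ah+F$ with $h_0\in L^2$ and $F\in L^1(0,1;L^2)$ satisfies Definition \ref{sol} a), with the bound $C(\|h_0\|+\|F\|_{L^1L^2})^2$.

Let $\zeta_k=\zeta(\cdot/k)$, where $\zeta\in C_c^\infty(-1,1)$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. Consider
\[
u_t=Au+\tfrac23\big(\zeta_kuu_x+(\zeta_ku^2)_x\big),\qquad u(0)=u_0 .
\]
Let $Y=C([0,t_0];L^2)\cap L^2(0,t_0;H^1(-k,k))$, with $t_0\le1$. By Sobolev's inequality,
\[
\|u\tilde u\|_{L^1(0,t_0;H^1(-k,k))}\le C_kt_0^{1/4}\|u\|_Y\|\tilde u\|_Y .
\]
So the contraction principle gives a mild solution $u_k\in Y$, with $t_0$ depending only on $k$ and $\|u_0\|$. The nonlinear term is orthogonal to $u_k$. Hence $\|u_k(t)\|=\|u_0\|$ and $u_k$ is global.

The contribution of the nonlinear term to \eqref{energy} is $-\frac43\int\chi'\zeta_ku_k^3$. So \eqref{kato} holds uniformly in $k$, and
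\[
\int_0^t\!\!\int|\chi_y'|(\partial_xu_k)^2\le e^{Ct}\int\chi_yu_0^2 .
\]
The right side is bounded in $y$ and tends to $0$ as $y\to-\infty$. For $f\in D(A)$, the functions $\langle u_k(t),f\rangle$ are uniformly Lipschitz in $t$. By the Aubin-Lions lemma, a subsequence converges in $L^2_\loc([0,\infty)\times\R)$, and weakly in $L^2$ at each time. Its limit is a solution with datum $u_0$.
\end{proof}

\end{document}
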